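\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Engel equations and the bi-interpretability of $R$ with $G(R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Segal and Tent that an adjoint
Chevalley group $G(R)$ of rank at least $2$ over an integral domain $R$ is
bi-interpretable with $R$. The root subgroups are defined by Engel equations
in a regular unipotent element. The argument is the same for all root systems
and all domains, and needs no hypothesis on the units of $R$.

We also treat groups of finite elementary width, where a correction is needed
for $\mathrm{Sp}_4$, and give a short proof of the double centralizer theorem
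for root elements.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Chevalley--Demazure group scheme and $R$ an integral domain. Since
$G(R)$ is a group of matrices cut out by polynomial equations, each first-order
statement about the group can be rewritten as one about the ring. The two
structures are \emph{bi-interpretable} if there is also a translation in the
other direction, and the two translations are definably inverse to each other
(\cite{H}, Chapter 5; the details are recalled in \S\ref{bi}). Over fields the
subject begins with Mal'cev \cite{M} and Zilber \cite{Z}. Our purpose is to give
a simple proof of the following result.

\begin{theorem}\label{main}
If $G$ is a simple adjoint Chevalley--Demazure group scheme of rank at least
$2$, then $G(R)$ is bi-interpretable with $R$ for every integral domain $R$.
\end{theorem}

This is the main theorem of Segal and Tent (\cite{ST}, Theorem 1.1), who require
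in addition that $|R^*|\geq2$ in types $E_6$, $E_7$, $E_8$ and $F_4$.

From now on $G$ is simple, though not necessarily adjoint, with root system
$\Phi$ of rank at least $2$, and $R$ is an integral domain with field of
fractions $k$. Parameters are allowed in all formulae. The group $G(R)$ has
\emph{finite elementary width} if its elements are products of boundedly many
root elements $x_\alpha(r)$, $r\in R$. In \S\ref{centre} we obtain

\begin{theorem}\label{width}
Suppose that $G(R)$ has finite elementary width. If $G=\mathrm{Sp}_4$ and
$\operatorname{char}R=0$, suppose also that $R$ is local or that $R/2R$ is
finite. Then $G(R)$ is bi-interpretable with $R$.
\end{theorem}

This variant is asserted in \cite{ST} without the proviso on $\mathrm{Sp}_4$. In
that form it is false, as Proposition \ref{example} shows. The proviso holds for
all the rings listed in \cite{ST}, Corollary 1.2.

The proof of Theorem \ref{main} in \cite{ST} has two substantial ingredients.
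The first is the determination of the double centralizer of a root element. For
rings with few units this takes root calculations in types $E_n$ and $F_4$, the
generalized hexagon in type $G_2$, and matrix calculations in the classical
types; it also quotes work of Lawther and Testerman \cite{LT} and of Simion. The
second is Stepanov's theorem \cite{Sp} that the commutators $[x_\alpha(1),g]$
have bounded elementary length.

Centralizers of sets of root elements have since been computed over all
commutative rings by Bunina, Myasnikov and Plotkin \cite{BMP}, whose direct
calculations already need no hypothesis on units; see Voronetsky \cite{V} for
isotropic groups. Bunina \cite{Bu} and Bunina and Gvozdevsky \cite{BG} prove
bi-interpretability over rings that need not be domains, assuming for certain
types that $2$ or $6$ is invertible. For arithmetic lattices see \cite{AM}.

We use neither of the two ingredients, and rely only on the Bruhat decomposition
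and the basic relations among root elements. The first ingredient is replaced by
the next observation. Write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and
$[x,{}_ny]=[\ldots[[x,y],y],\ldots,y]$ with $n$ copies of $y$. Let $B=TU$ be the
standard Borel subgroup of $G(k)$, let $Z$ be the centre of $G(k)$, and let $h$
be the Coxeter number, so that the highest root has height $h-1$. An element of
$U$ is \emph{regular} if its coordinate at every fundamental root is non-zero.

\begin{theorem}\label{engel}
Let $u\in U$ be regular and let $g\in G(k)$. Then
\begin{align}
g\in B&\iff[g,{}_hu]=1,\label{eB}\\
g\in ZU&\iff[g,{}_hu]=[u,{}_hg]=1.\label{eU}
\end{align}
\end{theorem}

Since a root subgroup $U_\alpha$ is the intersection of two conjugates of $U$,
this gives

\begin{corollary}\label{rootdef}
For every root $\alpha$, the subgroup $U_\alpha(R)Z(R)$ is definable in $G(R)$,
by a system of three equations.
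\end{corollary}

Stepanov's theorem is avoided by allowing the root elements to depend on $g$.
Over a domain it is enough that $x_\alpha(r)^g$ have bounded length for
\emph{some} $r\neq0$, and this follows on clearing denominators in the Bruhat
decomposition of $g$ over $k$ (Lemma \ref{denominators}).

The proof of Theorem \ref{main} is complete at the end of \S\ref{bi}. Although
it makes no use of double centralizers, we add in \S\ref{dc} a short proof of
the structural result of \cite{ST} (Theorem 1.6 there), again without the
hypothesis on units in types $E_n$ and $F_4$.

\begin{theorem}\label{double}
Let $1\neq u\in U_\alpha(R)$. Then
\[
\mathrm{C}_{G(R)}\mathrm{C}_{G(R)}(u)=\mathrm{Z}(\mathrm{C}_{G(R)}(u))
=U_\alpha(R)Z(R),
\]
except possibly when $\Phi=C_n$ $(n\geq2)$, $\alpha$ is short and
$R^*=\{\pm1\}$. In that case the double centralizer is contained in
$U_\alpha(R)U_{\alpha_1}(R)U_{\alpha_2}(R)Z(R)$, where $\alpha_1,\alpha_2$ are
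the long roots with sum $2\alpha$.
\end{theorem}

\textbf{Remark.} Several ideas are borrowed. Lemma \ref{regular} is due to
Steinberg (\cite{St1}, \S3). The outline of \S\ref{bi} follows \cite{ST}: this
includes reading off multiplication from a commutator, which goes back to
Mal'cev, and recognizing an element by its action on root elements. Lemma
\ref{denominators} is a simple instance of the `conjugation calculus' used in
localization arguments since Suslin; see \cite{HV}, \cite{SV} and the survey
\cite{HSVZ}. What seems to be new in the proof of Theorem \ref{main} is the use
of Engel equations, and the observation that one localization, at the zero
ideal, suffices.

\section{Engel equations and definability of root groups}\label{roots}

We realize $G$ as a closed subgroup scheme of $\mathrm{SL}_d$ over $\mathbb{Z}$,
with diagonal maximal torus. The entries of $x_\alpha(r)$ are then integer
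polynomials in $r$. Choose a positive system $\Phi_+$, with fundamental roots
$\Pi$. The symbols $T$, $U_\alpha$, $U$, $U^-$ and $B$ denote the groups of
$k$-points of the torus, the root subgroups, the two opposite maximal unipotent
subgroups and the Borel subgroup. For $H\leq G(k)$ put $H(R)=H\cap G(R)$.

We use the following standard facts (\cite{St2}, Chapter 3; \cite{Bo}, \S21; and
\cite{Co}, \S5.1 for the statement over $\mathbb{Z}$), together with the
commutator formula, which is stated in the Appendix.

\begin{itemize}
\item[(F1)] We have $x_\alpha(r)^t=x_\alpha(\alpha(t)^{-1}r)$ for $t\in T$. The
centre $Z$ is the intersection of the kernels of the roots in $T$, and is
trivial if $G$ is adjoint. For each $w$ in the Weyl group $W$ there is
$n_w\in G(R)$, normalizing $T$, such that
$x_\alpha(r)^{n_w}=x_{w\alpha}(\pm r)$, the sign being independent of $r$; we
take $n_1=1$. Roots of equal length are conjugate under $W$.

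\item[(F2)] $B=T\ltimes U$, $B\cap U^-=1$ and $G(k)=\bigcup_{w\in W}Un_wB$.

\item[(F3)] If $\Psi\subseteq\Phi_+$ is a closed set of roots, each element of
$U_\Psi=\langle U_\alpha\mid\alpha\in\Psi\rangle$ is uniquely of the form
$\prod_{\alpha\in\Psi}x_\alpha(r_\alpha)$, in any prescribed order. Moreover, if
$t\in T$ and $t\prod x_\alpha(r_\alpha)\in G(R)$, then $t\in T(R)$ and all
$r_\alpha\in R$, because the product map is a closed immersion over
$\mathbb{Z}$.
\end{itemize}

By the commutator formula, $U$ is nilpotent of class less than $h$. Also, for
$\alpha\in\Pi$ the $\alpha$-coordinate $v_\alpha$ of $v\in U$ does not depend on
the order of the factors, and $v\mapsto v_\alpha$ is a homomorphism
$U\to(k,+)$.

\begin{lemma}\label{regular}
If $u\in U$ is regular, $g\in G(k)$ and $u^g\in B$, then $g\in B$.
\end{lemma}

\begin{proof}
Write $g=vn_wb$ with $v\in U$, $b\in B$. Then $y=u^v$ is regular and
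$y^{n_w}\in B$. Factorize $y=y_1y_2$, where $y_1$ involves the positive roots
that $w$ makes negative and $y_2$ involves the others. As $y_2^{n_w}\in U$, we
have $y_1^{n_w}\in B\cap U^-=1$. Thus $y=y_2$. Since $y$ is regular, $w$ keeps
every fundamental root positive, and so $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{engel}]
If $g\in B$ then $[g,u]\in U$, so $[g,{}_hu]=1$ by nilpotency. Conversely, as
$[x,u]=(u^x)^{-1}u$, Lemma \ref{regular} shows that $[x,u]\in B$ implies
$x\in B$. Applying this $h$ times, we see that $[g,{}_hu]=1$ implies $g\in B$.
This proves (\ref{eB}).

If $g\in ZU$ then $[u,{}_hg]=1$, again by nilpotency. Conversely, let $g=tv$
with $t\in T$, $v\in U$. For $y\in U$ and $\alpha\in\Pi$ we have
$[y,g]_\alpha=(\alpha(t)^{-1}-1)y_\alpha$. So $[u,{}_hg]=1$ gives
$(\alpha(t)^{-1}-1)^hu_\alpha=0$ for all $\alpha\in\Pi$, whence $t\in Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rootdef}]
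By (F1) we may assume that $\alpha\in\Pi$. Reflecting $-\Phi_+$ in $\alpha$
gives a positive system $w\Phi_+$ that meets $\Phi_+$ in $\alpha$ alone. By (F3)
we have $U_\alpha\subseteq U^{n_w}\subseteq U_\alpha U^-$, so by (F2)
\[
B\cap(ZU)^{n_w}=ZU_\alpha .
\]
Now apply Theorem \ref{engel} with $u=\prod_{\beta\in\Pi}x_\beta(1)\in G(R)$,
and note that $ZU_\alpha\cap G(R)=U_\alpha(R)Z(R)$ by (F3).
\end{proof}

\begin{corollary}\label{central}
Let $0\neq r\in k$. If $g\in G(k)$ commutes with $x_\alpha(r)$ for every root
$\alpha$, then $g\in Z$.
\end{corollary}

\begin{proof}
Since $g$ commutes with the regular element $\prod_{\alpha\in\Pi}x_\alpha(r)$,
it lies in $ZU$ by (\ref{eU}). Likewise $g\in ZU^-$, and $ZU\cap ZU^-=Z$.
\end{proof}

\section{Bi-interpretation}\label{bi}

Put $\Gamma=G(R)$. In this section we assume that each group
$U_\alpha(R)=x_\alpha(R)$ is definable in $\Gamma$. By Corollary \ref{rootdef}
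this holds when $G$ is adjoint. To obtain a bi-interpretation we must provide:
\begin{enumerate}
\item a copy $R'$ of $R$, definable in $\Gamma$;
\item a copy of $\Gamma$, definable in $R$;
\item an isomorphism, definable in $R$, from $R$ to the copy of $R$ obtained by
carrying out (1) inside (2);
\item an isomorphism, definable in $\Gamma$, from $\Gamma$ to the copy $G(R')$
obtained by carrying out (2) inside (1).
\end{enumerate}

Fix adjacent fundamental roots $\gamma,\delta$ that between them represent all
the root lengths, with $m=|\delta|^2/|\gamma|^2\in\{1,2,3\}$. For this pair the
commutator formula reads
\begin{equation}\label{pair}
[x_\delta(s),x_\gamma(r)]=x_{\gamma+\delta}(\pm rs)\cdots
x_{m\gamma+\delta}(\pm r^ms)\cdot x_{3\gamma+2\delta}(cr^3s^2).
\end{equation}
Here the signs and the integer $c$ are constants, and the last factor is present
only if $m=3$. The roots $\gamma+\delta$ and $m\gamma+\delta$ are the images of
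$\gamma$ and $\delta$ under reflection in $\delta$ and $\gamma$ respectively, so
they too represent all the root lengths.

\subsection*{The two interpretations}

Put $R'=U_{\gamma+\delta}(R)$, and write $r'=x_{\gamma+\delta}(r)$ for $r\in R$.
Transport the ring structure of $R$ to $R'$. Addition in $R'$ is then the group
operation.

\begin{lemma}\label{ring}
Multiplication in $R'$ is definable in $\Gamma$, and so is the map
$x_\alpha(r)\mapsto r'$ for each root $\alpha$.
\end{lemma}

\begin{proof}
Let $D$ be the product of the groups $U_\beta(R)$, where $\beta$ runs in order
over the roots after the first on the right of (\ref{pair}). This is a definable
set. By (F3), $(\pm rs)'$ is the unique $y\in R'$ with
$[x_\delta(s),x_\gamma(r)]\in yD$. Hence the map
\[
(x_\gamma(r),x_\delta(s))\longmapsto(rs)'
\]
is definable. Setting $s=1$ or $r=1$ gives the second claim for $\alpha=\gamma$
and $\alpha=\delta$, and the first claim follows. For any other root, conjugate
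by a suitable $n_w$ and invert if necessary.
\end{proof}

This gives (1). For (2), we regard $\Gamma$ as the set of solutions in
$\mathrm{M}_d(R)$ of finitely many polynomial equations over $\mathbb{Z}$, under
matrix multiplication. The isomorphism in (3) is
$r\mapsto x_{\gamma+\delta}(r)\in\mathrm{M}_d(R)$, which is given by
polynomials. Only (4) remains.

\subsection*{Clearing denominators}

For an ideal $I$ of $R$, let $X_N(I)$ be the set of products of at most $N$
elements $x_\alpha(r)$ with $\alpha\in\Phi$ and $r\in I$.

\begin{lemma}\label{denominators}
There is an integer $N$, depending only on $\Phi$, such that for each
$g\in G(k)$ there is a non-zero $r\in R$ with $x_\alpha(r)^g\in X_N(R)$ for all
$\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Say that $g$ is \emph{$n$-tame} if for every ideal $I\neq0$ there is an ideal
$J\neq0$ with $X_1(J)^g\subseteq X_n(I)$. The product of an $n$-tame and an
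$n'$-tame element is $nn'$-tame. By (F1) each $n_w$ is $1$-tame, and so is each
$t\in T$: take $J=qI$, where $q$ is a common denominator of the $\alpha(t)$. We
will show that every $g=x_\beta(a)$, $a\in k$, is $35$-tame. The lemma then
follows from (F2) and (F3), with $N=35^{|\Phi|}$.

Conjugating $g$ by some $n_w$, we may assume that $-\beta=i\gamma+\delta$ with
$i\in\{1,m\}$. Given $I$, choose $0\neq q\in R$ with $qa\in R$, and put
$I_1=q^3I$. Then
\begin{equation}\label{five}
x_\alpha(s)^g=x_\alpha(s)[x_\alpha(s),x_\beta(a)]\in X_5(I)
\qquad(s\in I_1,\ \alpha\neq-\beta),
\end{equation}
because the commutator is a product of at most four root elements, whose
arguments lie in the sets $sa^jR$ with $j\leq3$.

To deal with $-\beta$, fix $0\neq r\in I_1$ and let $s\in I_1$. Solving
(\ref{pair}) for the factor $x_{-\beta}(\pm r^is)$ expresses it as a product of
at most seven root elements, with arguments in $I_1$ and roots different from
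$-\beta$. By (\ref{five}) its conjugate by $g$ lies in $X_{35}(I)$. So we may
take $J=r^iI_1$.
\end{proof}

\subsection*{The definable isomorphism}

Let $\theta:\Gamma\to G(R')\subseteq\Gamma^{d^2}$ be the group isomorphism
$(g_{ij})\mapsto(g_{ij}')$. By Lemma \ref{ring}, the group $G(R')$ is definable
in $\Gamma$. So is the restriction of $\theta$ to each $U_\alpha(R)$, since the
entries of $x_\alpha(r)$ are integer polynomials in $r$. Taking products, we get

\begin{lemma}\label{bounded}
For each $N$, the set $X_N(R)$ and the restriction of $\theta$ to it are
definable in $\Gamma$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=X_N(R)$, with $N$ as in Lemma \ref{denominators}. We claim that for
$g\in\Gamma$ and $M\in G(R')$,
\[
\theta(g)=M\iff
\forall x,y\in X\ \bigl(x^g=y\ \rightarrow\ \theta(x)^M=\theta(y)\bigr).
\]
The implication from left to right is clear. Assume the right-hand side, and
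write $M=\theta(f)$. Then $x^g=x^f$ whenever both $x$ and $x^g$ lie in $X$. By
Lemma \ref{denominators} there is $r\neq0$ such that $gf^{-1}$ commutes with
every $x_\alpha(r)$. Corollary \ref{central} gives $gf^{-1}\in Z=1$, as claimed.

By Lemma \ref{bounded} the right-hand side is a first-order condition on $g$ and
$M$. So $\theta$ is definable, which is (4).
\end{proof}

\section{Groups with a centre}\label{centre}

If $\Gamma=X_N(R)$ for some $N$, then (4) is immediate from Lemma \ref{bounded}.
So Theorem \ref{width} follows from \S\ref{bi} once we have separated
$U_\alpha(R)$ from the centre. Outside type $B_2$ we do this as in \cite{ST},
\S2.

\begin{lemma}
Each $U_\alpha(R)$ is definable in $\Gamma$, provided that $R$ is local or
$R/2R$ is finite in the case where $G=\mathrm{Sp}_4$ and
$\operatorname{char}R=0$.
\end{lemma}

\begin{proof}
The group $V_\alpha=U_\alpha(R)Z(R)$ is definable, and
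$V_\alpha\cap U=U_\alpha(R)$ for $\alpha\in\Phi_+$. We may assume that $Z\neq1$.
This excludes $G_2$, and in type $B_2$ it leaves only $\mathrm{Sp}_4$ in
characteristic other than $2$. When $m=2$ we will use the definable set
\[
Y=\{[y,z]\mid y\in V_\delta,\ z\in V_\gamma\}
=\{x_{\gamma+\delta}(\pm rs)x_{2\gamma+\delta}(\pm r^2s)\mid r,s\in R\}
\subseteq U,
\]
in which the two factors commute.

We first define one root group. If $\Phi\neq B_2$, there are adjacent
fundamental roots $\mu,\nu$ of equal length, and
$U_{\mu+\nu}(R)=\{[y,x_\nu(1)]\mid y\in V_\mu\}$.

If $G=\mathrm{Sp}_4$, consider the definable subset
$YY^{-1}\cap V_{2\gamma+\delta}$ of $U_{2\gamma+\delta}(R)$. Comparing the pairs
$(r,s)$ and $(1,rs)$, we see that it contains $x_{2\gamma+\delta}(Q)$, where
$Q=\{(r^2-r)s\mid r,s\in R\}$. Now $Q$ contains an ideal of finite index. Indeed
$Q\supseteq2R$, which suffices if $R/2R$ is finite, and in particular in odd
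characteristic. If $R$ is local, then $Q$ contains the maximal ideal, and $Q=R$
unless the residue field is $\mathbb{F}_2$. Thus $U_{2\gamma+\delta}(R)$ is a
finite union of translates of a definable set.

By (F1), the roots of one length are now dealt with. If there is a second
length, write $\{\gamma+\delta,2\gamma+\delta\}=\{\rho,\tau\}$ with $U_\rho(R)$
definable. Then $U_\tau(R)=V_\tau\cap YU_\rho(R)$, as we see on taking $r=1$.
\end{proof}

For $\mathrm{Sp}_4$ in general, the argument at the end of \cite{ST}, \S3
replaces $U_\alpha(R)$ by $U_\alpha(R)Z(R)$. This determines $\theta(g)$ only up
to sign, and the sign cannot always be recovered. (For an example with infinite
centre, over a ring that is not a domain, see \cite{BG}.)

\begin{proposition}\label{example}
Let $R$ be the ring of all $f\in\mathbb{Q}(\xi)$ such that $f(n)$ is defined and
lies in $\mathbb{Z}_{(2)}$ for every integer $n\geq0$. Then
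$\Gamma=\mathrm{Sp}_4(R)$ has finite elementary width, but is not
bi-interpretable with $R$.
\end{proposition}

\begin{proof}
From the definition, $1+2R\subseteq R^*$, and $f^2-f\in2R$ for all $f\in R$.
Choose roots $\beta_1,\ldots,\beta_l$ with
$\mathrm{Sp}_4(\mathbb{F}_2)=\prod_ix_{\beta_i}(\mathbb{F}_2)$. Modulo $2R$, the
entries of any $g\in\Gamma$ generate a finite Boolean ring, which is a product
of copies of $\mathbb{F}_2$. Hence $g=g_1\prod_ix_{\beta_i}(r_i)$ with
$r_i\in R$ and $g_1\equiv1\pmod{2R}$. The big cell is an open subscheme of $G$
containing the identity (\cite{Co}, \S5.1), and $g_1\equiv1$ modulo every
maximal ideal, so $g_1\in U^-(R)T(R)U(R)$. Finally
$T(R)=\gamma^\vee(R^*)\delta^\vee(R^*)$, and each value of a coroot is a product
of six root elements. Thus $\Gamma=X_{l+20}(R)$.

Evaluation at $n$, reduction modulo $2$ and the sign character give
homomorphisms
\[
\chi_n:\Gamma\to\mathrm{Sp}_4(\mathbb{F}_2)\cong\mathrm{Sym}(6)\to\{\pm1\}.
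\]
Some $x_\alpha(1)\in\mathrm{Sp}_4(\mathbb{F}_2)$ is an odd permutation, and the
element $x_\alpha\bigl(\binom{\xi}{n}\bigr)$ shows that $\chi_j\neq\chi_n$ for
$j<n$. Given a finite set $P\subseteq\Gamma$, choose $j<n$ such that $\chi_j$
and $\chi_n$ agree on $P$. As both are trivial on the matrix $-1$, the map
$\varphi(g)=\chi_j(g)\chi_n(g)g$ is an automorphism of order $2$ that fixes $P$
pointwise.

A bi-interpretation of any shape would give a copy $R'$ of $R$ interpreted in
$\Gamma$, a copy $\Gamma'$ of $\Gamma$ interpreted in $R'$, and an isomorphism
$\Gamma\to\Gamma'$ definable in $\Gamma$. Let $P$ contain the parameters needed
to define all these in $\Gamma$, and the entries of a tuple representing $\xi$.
Then $\varphi$ induces an automorphism of $R'$ that fixes $\xi$. This is the
identity, since $R$ has field of fractions $\mathbb{Q}(\xi)$. So $\varphi$ acts
trivially on $\Gamma'$, and hence on $\Gamma$, a contradiction.
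\end{proof}

\section{Double centralizers}\label{dc}

Here we prove Theorem \ref{double}, using only (F1)--(F3) and the commutator
formula. Let $\mu_1,\ldots,\mu_d$ be the diagonal weights of the torus. For a
vector $\lambda$ in the real span of $\Phi$ put
\[
P_\lambda=\{g\in G(k)\mid(\mu_i-\mu_j,\lambda)\geq0\text{ whenever }
g_{ij}\neq0\}.
\]
This is the usual parabolic subgroup, consisting of block triangular matrices.
The matrix $x_\beta(r)-1$ is supported on positions where $\mu_i-\mu_j$ is a
positive multiple of $\beta$. So $P_\lambda$ contains $T$ and the $U_\beta$ with
$(\beta,\lambda)\geq0$, and meets
$\langle U_\beta\mid(\beta,\lambda)<0\rangle$ trivially. It contains $n_w$ if
$w\lambda=\lambda$. If $(\beta,\lambda)>0$ for all $\beta\in\Phi_+$, then
$P_\lambda=B$ by (F2), since $U^{n_w}\leq P_\lambda$ forces $w=1$.

\begin{lemma}\label{cent}
If $g\in G(k)$ commutes with a non-trivial element of $U_\alpha$, then $g$
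centralizes $U_\alpha$ and $g\in P_\alpha$.
\end{lemma}

\begin{proof}
Choose $\Phi_+$ so that $\alpha$ is dominant; then $B\leq P_\alpha$. The set
$A=\{\beta\in\Phi\mid\langle\beta,\alpha^\vee\rangle\geq2\}$ consists of
positive roots, all longer than $\alpha$ apart from $\alpha$ itself. Suppose
that $i\beta+j\eta$ is a root, where $\beta\in A$, $\eta\in\Phi_+$ and
$i,j\geq1$. Then this root lies in $A$, and as Cartan integers are at most $3$
we have $i=1$ and $\eta\notin A$. By the commutator formula, $U_A$ is therefore
a vector group $k^A$ on which $B$ acts linearly.

Write $g=vn_wb$ as in (F2). Then $g$ commutes with $x_\alpha(s)$ if and only if
$x_\alpha(s)^{vn_w}=x_\alpha(s)^{b^{-1}}$. By linearity this equation has the
form
\[
\prod_{\beta\in A}x_{w\beta}(c_\beta s)=\prod_{\beta\in A}x_\beta(c'_\beta s),
\]
where $c_\beta,c'_\beta$ do not depend on $s$, and $c_\alpha=\pm1$. The factors
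on each side commute. So by (F2) and (F3) the equation holds exactly when the
two sides have the same non-trivial factors, a condition that is the same for
all $s\neq0$. Thus $g$ centralizes $U_\alpha$. Moreover $w\alpha\in A$, so
$w\alpha=\alpha$ and $g\in P_\alpha$.
\end{proof}

Put $S=\{\beta\in\Phi\mid\alpha+\beta\notin\Phi\cup\{0\}\}$, so that $U_\beta$
commutes with $U_\alpha$ for $\beta\in S$. The set $S$ contains $\alpha$ and the
top of the $\alpha$-string through each root other than $\pm\alpha$. It
therefore generates the root lattice.

\begin{lemma}\label{cone}
Let $\eta\neq\alpha$ be a root with $(\eta,\beta)\geq0$ for all $\beta\in S$.
Then $\Phi=C_n$, $\alpha$ is short, and $\eta\in\{\alpha_1,\alpha_2\}$.
\end{lemma}

\begin{proof}
As $(\eta,\alpha)\geq0$, the roots $\alpha$ and $\eta$ span a plane. Let $\Phi'$
be the set of roots in this plane. If $\Phi'$ is $A_1\times A_1$ or $G_2$, or is
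$B_2$ with $\alpha$ long, then $S\cap\Phi'$ contains two opposite roots
orthogonal to $\alpha$, and one of them has negative product with $\eta$. If
$\Phi'=A_2$, then $\alpha-\eta\in S$ has negative product with $\eta$.

So $\Phi'=B_2$ and $\alpha$ is short. The two long roots of $\Phi'$ next to
$\alpha$ are orthogonal and lie in $S$, so $\eta$ is one of them. If $\Phi$ were
$F_4$ or $B_n$ with $n\geq3$, we could take $\alpha=e_1$ and $\eta=e_1+e_2$ in
the usual coordinates, and $e_3-e_2\in S$ would have negative product with
$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
In any group the double centralizer of an element is the centre of its
centralizer. Here it contains $U_\alpha(R)Z(R)$, by Lemma \ref{cent}.

Conversely, let $g\in\mathrm{C}_\Gamma\mathrm{C}_\Gamma(u)$. For each
$\beta\in S$, $g$ commutes with $x_\beta(1)$, so $g\in P_\beta$. Hence
$g\in P_\lambda$ for every $\lambda$ in the convex cone spanned by $S$. This
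cone has non-empty interior, so we can choose $\lambda$ orthogonal to no root.
For the corresponding positive system we then have $g=tv$ with $t\in T$,
$v\in U$.

Given $\beta\in S$, factorize $v=v_1v_2$, where $v_1$ involves the positive
roots $\eta$ with $(\eta,\beta)<0$ and $v_2$ involves the others. Then
$v_1\in P_\beta$, so $v_1=1$. By (F3) it follows that $v\in U_\Psi$, where
\[
\Psi=\{\eta\in\Phi_+\mid(\eta,\beta)\geq0\text{ for all }\beta\in S\}.
\]
By Lemma \ref{cone}, either $\Psi\subseteq\{\alpha\}$, or $\Phi=C_n$, $\alpha$
is short and $\Psi\subseteq\{\alpha,\alpha_1,\alpha_2\}$. Each $\eta\in\Psi$ is
long or equal to $\alpha$, so $\eta+\beta\notin\Phi\cup\{0\}$ for $\beta\in S$.
Thus $v$, and therefore $t$, commutes with each $x_\beta(1)$, $\beta\in S$. As
$S$ generates the root lattice, $t\in Z$. By (F3), $g\in U_\Psi(R)Z(R)$.

It remains to consider $\Phi=C_n$, $\alpha=e_1+e_2$, $\alpha_i=2e_i$, when $R$
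has a unit $a\neq\pm1$. The element $(e_1-e_2)^\vee(a)\in T(R)$ commutes with
$u$, and hence with $v$. It multiplies the coordinates of $v$ at $\alpha_1$ and
$\alpha_2$ by $a^{\pm2}\neq1$, so these coordinates vanish.
\end{proof}

\section{Appendix}

Chevalley's commutator formula (\cite{C}, Theorem 5.2.2) states that for
linearly independent roots $\alpha,\beta$,
\[
[x_\beta(s),x_\alpha(r)]=\prod_{i,j\geq1}x_{i\alpha+j\beta}(c_{ij}r^is^j).
\]
The product is over the pairs for which $i\alpha+j\beta$ is a root, in order of
increasing $i+j$, and the $c_{ij}$ are integers independent of $r$ and $s$.
There are at most four factors, each with $i,j\leq3$, and there are none if
$\alpha+\beta\notin\Phi$. Moreover $c_{i1}=\pm\binom{p+i}{i}$, where $p$ is the
largest integer with $\beta-p\alpha\in\Phi$. For two fundamental roots $p=0$,
which gives (\ref{pair}).

\begin{thebibliography}{HSVZ}

\bibitem[AM]{AM} N. Avni and C. Meiri, On the model theory of higher rank
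arithmetic groups, arXiv:2008.01793.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[Bu]{Bu} E. Bunina, Regular bi-interpretability of Chevalley groups over
local rings, arXiv:2208.13623.

\bibitem[BG]{BG} E. Bunina and P. Gvozdevsky, Regular bi-interpretability and
finite axiomatizability of Chevalley groups, arXiv:2311.01954.

\bibitem[BMP]{BMP} E. Bunina, A. Myasnikov and E. Plotkin, The Diophantine
problem in Chevalley groups, arXiv:2304.06259.

\bibitem[C]{C} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem[Co]{Co} B. Conrad, Reductive group schemes, in \emph{Autour des
sch\'emas en groupes I}, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[HSVZ]{HSVZ} R. Hazrat, A. Stepanov, N. Vavilov and Z. Zhang, The yoga
of commutators, arXiv:1102.5414.

\bibitem[HV]{HV} R. Hazrat and N. Vavilov, $K_1$ of Chevalley groups are
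nilpotent, \emph{J. Pure Appl. Algebra} \textbf{179} (2003), 99--116.

\bibitem[H]{H} W. Hodges, \emph{Model theory}, Cambridge Univ. Press, 1993.

\bibitem[LT]{LT} R. Lawther and D. M. Testerman, Centres of centralizers of
unipotent elements in simple algebraic groups, \emph{Mem. Amer. Math. Soc.}
\textbf{210} (2011).

\bibitem[M]{M} A. I. Mal'cev, Elementary properties of linear groups (Russian),
in \emph{Some problems in mathematics and mechanics}, Novosibirsk, 1961,
110--132.

\bibitem[ST]{ST} D. Segal and K. Tent, Defining $R$ and $G(R)$, \emph{J. Eur.
Math. Soc.} \textbf{25} (2023), 3325--3358. Statements are numbered here as in
arXiv:2004.13407.

\bibitem[St1]{St1} R. Steinberg, Regular elements of semisimple algebraic
groups, \emph{Publ. Math. IH\'ES} \textbf{25} (1965), 49--80.

\bibitem[St2]{St2} R. Steinberg, \emph{Lectures on Chevalley groups}, Amer.
Math. Soc., 2016.

\bibitem[Sp]{Sp} A. Stepanov, Structure of Chevalley groups over rings via
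universal localization, \emph{J. Algebra} \textbf{450} (2016), 522--548.

\bibitem[SV]{SV} A. Stepanov and N. Vavilov, On the length of commutators in
Chevalley groups, \emph{Israel J. Math.} \textbf{185} (2011), 253--276.

\bibitem[V]{V} E. Voronetsky, The Diophantine problem in isotropic reductive
groups, arXiv:2504.14364.

\bibitem[Z]{Z} B. I. Zilber, Some model theory of simple algebraic groups over
algebraically closed fields, \emph{Colloq. Math.} \textbf{48} (1984), 173--180.

\end{thebibliography}

\end{document}
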